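# The universal enveloping pre-Lie algebra: a free product theorem and a Milnor–Moore theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko and Flynn-Connolly described the underlying vector space of the universal enveloping pre-Lie algebra $P(\mathfrak g)$ of a Lie algebra $\mathfrak g$. We determine its Lie algebra structure and give it a natural coalgebra structure. In characteristic zero, $P(\mathfrak g)$ is naturally the free product of $\mathfrak g$ and a free Lie algebra. This gives the minimal resolution of the pre-Lie operad as a Lie-bimodule. Over any field, $P(\mathfrak g)$ is cofree as a coalgebra, and $P$ is an equivalence from Lie algebras to a category of connected bialgebras. In characteristic zero this gives a finitely presented good triple of operads $(\mathcal C,\mathrm{PreLie},\mathrm{Lie})$, answering a question of Loday.

## 1. Introduction

A pre-Lie algebra over a field $k$ is a vector space with a product $\triangleleft$ such that $(x\triangleleft y)\triangleleft z-x\triangleleft(y\triangleleft z)$ is symmetric in $y,z$. Its commutator is a Lie bracket. The resulting functor to Lie algebras has a left adjoint $\mathfrak g\mapsto P(\mathfrak g)$.

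We write $U$ for the associative enveloping algebra, $S$ for the symmetric algebra, and $\bar S=\bigoplus_{n\ge1}S^n$. The free product of Lie algebras is denoted by $*$.

### Previous results

**The vector space.** Segal [Se] found a basis of $P(\mathfrak g)$. Bolgar showed that the associated graded algebra of $P(\mathfrak g)$ does not depend on the bracket (see [DF, §1]). In characteristic zero, Dotsenko and Tamaroff [DT] proved a functorial Poincaré–Birkhoff–Witt (PBW) theorem. The main theorem of Dotsenko and Flynn-Connolly [DF] identifies the functor. It gives, by a spectral sequence argument, a natural isomorphism of vector spaces
$$P(\mathfrak g)\cong Y(\mathfrak g):=\mathrm{RT}_{\ne1}(\bar S(\mathfrak g)),\tag{1}$$
where $\mathrm{RT}_{\neq1}$ is the species of rooted trees in which no vertex has exactly one child.

**The Lie algebra.** In characteristic zero, if $\mathfrak g$ is free, then $P(\mathfrak g)$ is a free Lie algebra. This is due to Foissy [Fo], Chapoton [Ch] and Bergeron–Livernet [BL]. Dotsenko [Do] proved Chapoton's conjectural description of the generators. Thus PreLie is free as a left Lie-module and, separately, as a right Lie-module. Finding its minimal resolution as a bimodule is posed as a problem in [DF, §3.2.2].

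**The coalgebra.** Livernet [Li] characterized free pre-Lie algebras by a coproduct whose primitives are the generators. Markl [Ma] described the Lie elements of a free pre-Lie algebra as the kernel of a map between spaces of trees. Loday asked whether there is a good triple of operads $(\mathcal X,\mathrm{PreLie},\mathrm{Lie})$, which would give a Milnor–Moore theorem for $P(\mathfrak g)$. The question is recorded in [Ma] and stated as open in [DF, §3.2.3].

To my knowledge neither problem has been solved. We solve both, by strengthening (1) in two directions.

### New results

Regard a vector space $V$ as an abelian Lie algebra, and define a Schur functor by
$$W(V)=P(V)\big/\big(V+[P(V),P(V)]\big).$$
For a Lie algebra $\mathfrak g$, the space $W(\mathfrak g)$ is the value of $W$ on the underlying vector space.

**Theorem A.** *Let $\operatorname{char}k=0$.*

1. *There is an isomorphism of Lie algebras, natural in $\mathfrak g$ and equal to the identity on $\mathfrak g$,*
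$$P(\mathfrak g)\cong\mathfrak g*\mathrm{Lie}(W(\mathfrak g)).$$
2. *In the Grothendieck group of Schur functors, $W=\sum_{i\ge1}(-1)^{i-1}(\Lambda^i\circ Y-\Lambda^i)$. In terms of Stirling numbers of the second kind,*
$$\dim W(n)=\sum_{j=2}^n(-1)^{n-j}{n\brace j}(j-1)^{j-1}.$$
*For $n=2,\dots,6$ these dimensions are $1,1,10,71,711$.*
3. *The minimal free resolution of the Lie-bimodule $\mathrm{PreLie}$ is $\mathrm{Lie}\circ(\mathrm{Lie}^{\text{¡}}\oplus W)\circ\mathrm{Lie}$. Here $\mathrm{Lie}^{\text{¡}}(n)$ is the sign representation in degree $n-1$, with the two-sided Koszul differential, and $W$ lies in degree $0$.*

The next theorem needs some definitions. For a vector space $A$, write $\odot$ for the product of $S(\bar S A)$. Define $\nabla:\bar SA\to S(\bar SA)$ by
$$\nabla(x_1\cdots x_n)=\sum_{\{B_1,\dots,B_r\}}x_{B_1}\odot\cdots\odot x_{B_r},\qquad x_B=\prod_{i\in B}x_i,$$
where the sum runs over the set partitions of $\{1,\dots,n\}$. Let $\nabla_r$ be its component in $S^r(\bar SA)$. For a subspace $J\subset\bar SA$, let $\langle J\rangle$ be the ideal of $S(\bar SA)$ that it generates.

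A **$\theta$-coalgebra** is a space $A$ with a linear map $\theta=\sum_n\theta_n:A\to\bar SA$, where $\theta_n$ takes values in $S^nA$, such that $\theta_1=\mathrm{id}$ and
$$\nabla\theta(A)\subset\langle\theta(A)\rangle.\tag{2}$$
Morphisms are linear maps $f$ with $\theta f=S(f)\theta$. Put $\bar\theta=\theta-\mathrm{id}$, and define an increasing filtration by
$$F_0=0,\qquad F_{r+1}=\bar\theta^{-1}\big(S^{\ge2}(F_r)\big).$$
The primitive part is $\operatorname{Prim}A=F_1=\ker\bar\theta$. We call $A$ **connected** if $A=\bigcup_r F_r$.

For a pre-Lie algebra $L$ and $y\in L$, extend $x\mapsto x\triangleleft y$ to a derivation of $S(L)$, and put
$$u\star y=uy+u\triangleleft y.$$
A **$\theta$-bialgebra** is a pre-Lie algebra with a $\theta$-coalgebra structure such that
$$\theta(x\triangleleft y)=\theta(x)\star y.\tag{3}$$

**Theorem B.** *Let $k$ be any field.*

1. *The functor $P$ is an equivalence from Lie algebras to connected $\theta$-bialgebras, with inverse $\operatorname{Prim}$.*
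2. *Let $e:P(\mathfrak g)\to\mathfrak g$ be any linear retraction. Then $(P(\mathfrak g),e)$ is the cofree connected $\theta$-coalgebra on $\mathfrak g$. The recursion (8) below defines an isomorphism $P(\mathfrak g)\to Y(\mathfrak g)$, natural in the pair $(\mathfrak g,e)$.*

In characteristic zero there is a natural retraction
$$e:P(\mathfrak g)\to U(\mathfrak g)\xrightarrow{\ \mathrm{sym}^{-1}\ }S(\mathfrak g)\to\mathfrak g,\tag{4}$$
so Theorem B contains an explicit form of (1).

Finally, let $\mathcal C$ be the operad generated by totally symmetric operations $m_n$ of arity $n\ge2$, subject to the relations
$$m_{a+b}(u,v)-m_{b+1}(m_a(u),v)-m_{a+1}(u,m_b(v))+m_2(m_a(u),m_b(v))=0.\tag{5}$$
Here $u$ and $v$ are lists of $a\ge2$ and $b\ge2$ arguments. We write $\delta_n$ for the cooperation of a $\mathcal C$-coalgebra corresponding to $m_n$.

**Theorem C.** *Let $\operatorname{char}k=0$. The operad $\mathcal C$ is generated by $m_2$ and $m_3$, with defining relations in arities $4,5,6$. Its Schur functor is $Y$. The triple $(\mathcal C,\mathrm{PreLie},\mathrm{Lie})$ is good in Loday's sense for the compatibility relations*
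$$\begin{aligned}
\delta_2(x\triangleleft y)&=\delta_2(x)\triangleleft y+x\otimes y+y\otimes x,\\
\delta_3(x\triangleleft y)&=\delta_3(x)\triangleleft y+y\otimes x'\otimes x''+x'\otimes y\otimes x''+x'\otimes x''\otimes y.
\end{aligned}\tag{6}$$
*Here $\delta_2(x)=x'\otimes x''$ in Sweedler notation, and $\triangleleft\, y$ acts on tensors by the Leibniz rule.*

In particular, in characteristic zero an element of $P(\mathfrak g)$ lies in $\mathfrak g$ exactly when $\delta_2$ and $\delta_3$ kill it. Section 7 shows that Theorem A(1) and the existence of a natural retraction both fail in every positive characteristic.

**Sources of ideas.** The action $\star$ is that of Oudom and Guin [OG]. On free pre-Lie algebras, $\delta_2$ is the symmetrization of Livernet's coproduct. The construction in Proposition 4 adapts Chapoton and Livernet's proof [CL] that a free pre-Lie algebra is a free module over its enveloping algebra. Section 3 is modelled on Newman's correspondence [Ne] for cocommutative Hopf algebras. The homological strategy of Section 6 extends the one used in [Ch] for free algebras.

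## 2. The cooperation on $P(\mathfrak g)$

In Sections 2–4 the field is arbitrary. We write $\mathrm{pr}:\bar SA\to A$ for the projection.

**Lemma 1.** *Let $A,A'$ carry maps $\theta$ with $\theta_1=\mathrm{id}$, not necessarily satisfying (2), and let $A$ be connected. If $f:A\to A'$ commutes with $\theta$ and is injective on $\operatorname{Prim}A$, then $f$ is injective.*

*Proof.* Suppose $f$ is injective on $F_r$, and let $x\in F_{r+1}$ satisfy $f(x)=0$. Then $S(f)\bar\theta x=0$ and $\bar\theta x\in S(F_r)$, so $\bar\theta x=0$. Thus $x$ is primitive, and $x=0$. ∎

**Lemma 2.** *Let $A$ be a $\theta$-coalgebra and $V=\operatorname{Prim}A$. Let $u\in\bar SA$ have degree $n$ and top component $u_n$. If $\nabla_nu\in\langle\theta A\rangle$, then $u_n\in V\cdot S^{n-1}A$.*

*Proof.* Since $\theta_1=\mathrm{id}$, we have $A\cap\theta A=V$. So the second map in
$$S^nA\to S^n(A/V)\to S^n(\bar SA/\theta A)$$
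is injective. The element $\nabla_nu$ is the image of $u_n$ under $S^nA\to S^n(\bar SA)$, so the displayed composite kills $u_n$. The kernel of the first map is $V\cdot S^{n-1}A$. ∎

Let $L$ be a pre-Lie algebra. The pre-Lie identity says that $\triangleleft$ is a right action of the Lie algebra $L$ on $L$, and hence on $S(L)$. Antisymmetrizing the identity
$$(u\star y)\star z=uyz+(u\triangleleft y)z+(u\triangleleft z)y+u(y\triangleleft z)+(u\triangleleft y)\triangleleft z$$
in $y,z$ shows that $\star$ is also a right action.

The map $U(L)\to S(L)$, $a\mapsto1\star a$, sends $y_1\cdots y_n$ to the same commutative monomial plus terms of lower degree. By the classical PBW theorem it is an isomorphism of right $U(L)$-modules. It identifies the augmentation ideal with $\bar SL$. Note also that
$$\mathrm{pr}(u\star y)=\mathrm{pr}(u)\triangleleft y\qquad(u\in\bar SL).$$

For a Lie subalgebra $\mathfrak h\subset L$, let $J_{\mathfrak h}=\mathfrak h\star U(L)$. This submodule corresponds to the right ideal $\mathfrak hU(L)$.

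**Lemma 3.**

1. *If $L=\mathfrak h\oplus N$ as vector spaces, then $S(L)=J_{\mathfrak h}\oplus S(N)$. In particular, $J_{\mathfrak h}\cap L=\mathfrak h$.*
2. *We have $\nabla J_{\mathfrak h}\subset\langle J_{\mathfrak h}\rangle$.*

*Proof.* (1) Choose ordered bases of $\mathfrak h$ and $N$, putting that of $\mathfrak h$ first. By PBW, the ordered monomials containing a factor from $\mathfrak h$ form a basis of $\mathfrak hU(L)$. Their images in $S(L)$, together with the monomials of $S(N)$, agree with the monomial basis of $S(L)$ up to terms of lower degree. So they form a basis.

(2) Let $d_y$ be the derivation of $S(\bar SL)$ extending the map $w\mapsto w\star y$ on $\bar SL$. In a partition of the factors of $uy$, the factor $y$ either forms its own block or joins another block. Therefore
$$\nabla(u\star y)=\nabla(u)\odot y+d_y\nabla(u).$$
The ideal $\langle J_{\mathfrak h}\rangle$ is stable under $d_y$. Hence $\{u:\nabla u\in\langle J_{\mathfrak h}\rangle\}$ is a submodule. It contains $\mathfrak h$, so it contains $J_{\mathfrak h}$. ∎

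The embedding $\mathfrak g\to U(\mathfrak g)$ factors through $P(\mathfrak g)$, so we may regard $\mathfrak g$ as a Lie subalgebra of $P(\mathfrak g)$.

**Proposition 4.** *Let $L=P(\mathfrak g)$. There is a unique linear map $\theta:L\to\bar SL$ that is the identity on $\mathfrak g$ and satisfies (3). It is natural in $\mathfrak g$ and makes $L$ a connected $\theta$-bialgebra, with $\theta L=J_{\mathfrak g}$ and $\operatorname{Prim}L=\mathfrak g$.*

*Proof.* Give $\bar SL$ the product $u\blacktriangleleft v=u\star\mathrm{pr}(v)$. With $y=\mathrm{pr}(v)$ and $z=\mathrm{pr}(w)$, the associator of $u,v,w$ is
$$(u\star y)\star z-u\star(y\triangleleft z).$$
This is symmetric in $y,z$ because $\star$ is an action. So $\bar SL$ is a pre-Lie algebra, and $\mathrm{pr}$ is a pre-Lie morphism.

For $x,y\in\mathfrak g$ we have $x\star y-y\star x=[x,y]$. The inclusion $\mathfrak g\subset\bar SL$ therefore extends to a pre-Lie morphism $\theta:L\to\bar SL$. The universal property gives $\mathrm{pr}\,\theta=\mathrm{id}$, and (3) follows. Uniqueness and naturality hold because $\mathfrak g$ generates $L$.

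By (3), $\theta L$ is a submodule containing $\mathfrak g$. Conversely, $J_{\mathfrak g}$ is a $\blacktriangleleft$-subalgebra containing $\mathfrak g$. Hence $\theta L=J_{\mathfrak g}$. Lemma 3 now gives (2), and also $\operatorname{Prim}L=L\cap\theta L=\mathfrak g$.

Let $L_{\le n}$ be the span of the products of at most $n$ elements of $\mathfrak g$. Induction using (3) gives
$$\theta(L_{\le n})\subset\sum_{n_1+\dots+n_j\le n}L_{\le n_1}\cdots L_{\le n_j}\qquad(n_i\geq 1).\tag{7}$$
Thus $L_{\le n}\subset F_n$, and $L$ is connected. ∎

## 3. Proof of Theorem B(1)

Let $L$ be a connected $\theta$-bialgebra, and put $\mathfrak g=\operatorname{Prim}L$. For $x,y\in\mathfrak g$ we have $\theta[x,y]=x\star y-y\star x=[x,y]$, so $\mathfrak g$ is a Lie subalgebra. The induced pre-Lie morphism $f:P(\mathfrak g)\to L$ commutes with $\theta$ by (3). It is injective by Lemma 1. In view of Proposition 4, it remains to show that $f$ is surjective.

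First we show that $\theta L=J_{\mathfrak g}$. The inclusion $J_{\mathfrak g}\subset\theta L$ follows from (3). Let $u\in\theta L$ have degree $n$. By (2) and Lemma 2, its top component lies in $\mathfrak g\cdot S^{n-1}L$. It is therefore the top component of an element of $J_{\mathfrak g}$. Subtracting this element and using induction on $n$ gives $u\in J_{\mathfrak g}$.

Let $L'$ be the image of $f$, and suppose that $F_r\subset L'$. For $x\in F_{r+1}$ we have
$$\bar\theta x\in\bar S(L')=L'\star U(L')\subset J_{L'},\qquad\theta x\in J_{\mathfrak g}\subset J_{L'}.$$
Hence $x=\theta x-\bar\theta x$ lies in $J_{L'}\cap L=L'$. By induction and connectedness, $L'=L$. ∎

## 4. Proof of Theorem B(2)

Let $L=P(\mathfrak g)$ and $N=\ker e$. Let $\pi:S(L)\to\mathfrak g\cdot S(L)$ be the projection with kernel $S(N)$. It preserves degrees and equals $e$ in degree one. The map $\theta$ is injective, and its image $J_{\mathfrak g}$ is complementary to $S(N)$ by Lemma 3. Hence
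$$\pi\theta:L\to\mathfrak g\cdot S(L)\quad\text{is bijective.}$$

### Cofreeness

Let $A$ be a connected $\theta$-coalgebra and $f:A\to\mathfrak g$ a linear map. We must find a unique morphism $\tilde f:A\to L$ with $e\tilde f=f$.

Suppose this has been done on $F_r=F_r(A)$. For $x\in F_{r+1}$, put $w=S(\tilde f)\bar\theta x\in S^{\ge2}L$. The element $y=\tilde f(x)$ must satisfy $e(y)=f(x)$ and $\bar\theta y=w$, and hence
$$\pi\theta y=f(x)+\pi w.$$
This equation has a unique solution $y$. It depends linearly on $x$ and agrees with the given map on $F_r$. It satisfies $e(y)=f(x)$, and the error $z=w-\bar\theta y$ lies in $S^{\ge2}N$. We must show that $z=0$.

For $n\ge2$,
$$\nabla_n\bar\theta x=\nabla_n\theta x\in\langle\theta A\rangle\cap S^n(\bar SF_r).$$
Since $\theta A\cap\bar SF_r=\theta F_r$, the map $S^n(\bar SF_r/\theta F_r)\to S^n(\bar SA/\theta A)$ is injective. So $\nabla_n\bar\theta x$ lies in the ideal of $S(\bar SF_r)$ generated by $\theta F_r$. Applying $\tilde f$, which is a morphism on $F_r$, gives $\nabla_nw\in\langle\theta L\rangle$.

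We also have $\nabla_n\bar\theta y=\nabla_n\theta y\in\langle\theta L\rangle$. Thus $\nabla_nz\in\langle\theta L\rangle$ for all $n\ge2$. If $z\neq 0$, Lemma 2 puts its top component in $\mathfrak g\cdot S(L)\cap S(N)=0$, a contradiction. This proves cofreeness.

### The tree isomorphism

Let $\mathcal Y$ be the species of rooted trees with labelled leaves in which each internal vertex has at least two children, at least one of them a leaf. We include the trivial tree, consisting of a single leaf.

We claim that the Schur functor of $\mathcal Y$ is $Y$. A $\mathcal Y$-tree amounts to a pair $(B,G)$. Here $B$ is the nonempty set of leaves attached to the root, and $G$ is the set of nontrivial branches. The trivial tree corresponds to $|B|=1$, $G=\varnothing$.

If $|G|\ne1$, put $G'=G$. If $G=\{t\}$, let $G'$ be the set of all branches of $t$. The first case gives all sets of $\mathcal Y$-trees of size $\neq 1$ without a trivial member. The second gives all those with a trivial member. So a $\mathcal Y$-tree amounts to a nonempty set together with a set of $\mathcal Y$-trees of size $\ne1$. This is the recursion defining $\mathrm{RT}_{\ne1}$ with vertices labelled by nonempty sets, which proves the claim.

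Grafting trees onto a new root gives a natural isomorphism
$$\gamma:\mathfrak g\cdot S(Y(\mathfrak g))\to Y(\mathfrak g),$$
where $\gamma$ is taken to be the identity on the degree-one part $\mathfrak g$.

For $r\ge1$, the space $F_r=F_r(L)$ equals $\mathfrak g\oplus(N\cap F_r)$. Hence $\pi\theta(F_{r+1})\subset\mathfrak g\cdot S(F_r)$. We can therefore define $\Phi:L\to Y(\mathfrak g)$ recursively by
$$\Phi|_{\mathfrak g}=\mathrm{id},\qquad\Phi=\gamma\circ S(\Phi)\circ\pi\theta.\tag{8}$$
This map is natural in $(\mathfrak g,e)$.

If $\Phi$ is injective on $F_r$, then (8) shows that it is injective on $F_{r+1}$. For surjectivity, use induction on the height of a tree $\gamma(vt_2\cdots t_n)$, where $v\in\mathfrak g$. Write $t_i=\Phi(x_i)$, and choose $x$ with $\pi\theta x=vx_2\cdots x_n$. Then $\Phi(x)$ is the given tree. ∎

## 5. Proof of Theorem C

In this section $\operatorname{char}k=0$.

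### The presentation

Given symmetric operations $m_n$ on a space $R$, put $m_1=\mathrm{id}$ and define
$$M:\bar SR\to R,\qquad M(a_1\cdots a_n)=m_n(a_1,\dots,a_n).$$
Then $M$ is a projection of $\bar SR$ onto $R$, and $\beta=\mathrm{id}-M$ has image $\ker M$. Relation (5) reads $M(\beta(u)\beta(v))=0$. Thus *a $\mathcal C$-algebra structure on $R$ is the same as a nonunital subalgebra $D=\ker M$ of $\bar SR$ complementary to $R$.*

For $n\ge4$, relation (5) with $(a,b)=(2,n-2)$ expresses $m_n$ through operations of smaller arity. So $m_2$ and $m_3$ generate $\mathcal C$. The next lemma shows that the relations of arity at most $6$ suffice.

**Lemma 5.** *Operations $m_2,\dots,m_6$ on $R$ that satisfy (5) for $a+b\le6$ extend uniquely to a $\mathcal C$-algebra structure. In any $\mathcal C$-algebra, $D$ is generated as an algebra by $\beta(S^2R)+\beta(S^3R)$.*

*Proof.* Uniqueness was just shown. Fix a basis of $R$. Let $D_n$ be the span of the nonempty products $\beta(u_1)\cdots\beta(u_j)$, where the $u_i$ are monomials of degrees between $2$ and $6$ and of total degree at most $n$.

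If $u,v$ are monomials of degree at least $2$ and $\deg uv\le6$, the given relations imply
$$\beta(u)\beta(v)=\beta\big(\beta(u)\beta(v)\big)=\beta(uv)+\beta(w),\qquad\deg w<\deg uv.$$
So in $D_n/D_{n-1}$ we may split and merge factors, provided their degrees stay between $2$ and $6$.

Split all factors into quadratic and cubic ones. Replace pairs of cubic factors by three quadratic factors, until at most one cubic factor remains. Letters in two different factors can now be exchanged by merging these factors and splitting again. Hence the class of a product of total degree $n$ depends only on the monomial $u_1\cdots u_j$, which is its top component.

It follows that taking top components identifies $D_n/D_{n-1}$ with $S^nR$ for $n\ge2$, while $D_1=0$. So $D=\bigcup D_n$ is a subalgebra complementary to $R$. It contains the given elements $\beta(u)$, and therefore defines the required extension. The splitting argument also proves the last assertion, by induction on $n$. ∎

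### Comparison with $\theta$-bialgebras

Identify $S^nA$ with the symmetric tensors by $x_1\cdots x_n\mapsto\sum_\sigma x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(n)}$. Symmetric cooperations $\delta_n$ then correspond to maps $\theta_n:A\to S^nA$. Relations (6) become the cases $n=2,3$ of
$$\theta_n(x\triangleleft y)=\theta_n(x)\triangleleft y+\theta_{n-1}(x)\,y,\tag{9}$$
which is the degree-$n$ part of (3).

Put $R=A^*$, and pair $S^nR$ with $S^nA$ by
$$(\xi_1\cdots\xi_n\mid x_1\cdots x_n)=\sum_\sigma\prod_i\xi_i(x_{\sigma(i)}).$$
This pairing separates the points of $S^nA$. So the $\delta_n$ define a $\mathcal C$-coalgebra exactly when the transposes $m_n$ of the $\theta_n$ define a $\mathcal C$-algebra.

Following [Lo], a $\mathcal C$-coalgebra is *connected* if it is the union of the spaces $G_r$ of elements killed by all cooperations of arity greater than $r$.

**Lemma 6.** *Connected $\mathcal C$-coalgebras are the same as connected $\theta$-coalgebras.*

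*Proof.* In both cases the sum $\theta=\sum\theta_n$ is finite on each element.

We first compare the two notions of connectedness. We have $G_1=F_1$. Let $x\in G_{r+1}$ and $n\ge2$. Applying a cooperation of arity greater than $r$ to any factor of $\delta_nx$ gives zero, so $\delta_nx\in G_r^{\otimes n}$. By induction, $G_r\subset F_r$. Conversely, if $\bar\theta x\in S^{\le d}(G_m)$ with $d,m\geq1$, then $x\in G_{dm}$. By induction, $F_r\subset\bigcup_mG_m$.

Next we compare the relations. Let $\bar\Delta$ be the reduced unshuffle coproduct of $\bar SA$, which is transpose to the product of $\bar SR$. The map $Q=\mathrm{id}-\theta\,\mathrm{pr}$ is transpose to $\beta$, and its kernel is $J=\theta A$. So relations (5) say that $(Q\otimes Q)\bar\Delta J=0$, that is,
$$\bar\Delta J\subset J\otimes\bar SA+\bar SA\otimes J.$$
This follows from (2), because $\bar\Delta$ is the symmetrization of $\nabla_2$. It implies (2), because $n!\,\nabla_n$ is the image in $S^n(\bar SA)$ of the iterated coproduct $\bar SA\to(\bar SA)^{\otimes n}$. ∎

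**Lemma 7.** *Let $L$ be both a pre-Lie algebra and a $\mathcal C$-coalgebra. If (9) holds for $n=2,3$, then it holds for all $n\geq2$.*

*Proof.* Put $R=L^*$ and fix $y\in L$. Let $\rho:R\to R$ be the transpose of $x\mapsto x\triangleleft y$. The transpose of $u\mapsto u\star y$ is the derivation $T$ of $S(R)$ with $T\xi=\rho\xi+\xi(y)1$.

Extend $M$ by $M(1)=0$, so that $MT\xi=\rho\xi$ for $\xi\in R$. The transpose of (9) is $\rho Mu=MTu$ for $u\in S^nR$. Equivalently, $T\beta(u)\in k\oplus D$.

If this holds for $n=2,3$, then by Lemma 5 the derivation $T$ maps a generating set of the algebra $k\oplus D$ into that algebra. So it preserves the algebra, and the condition holds for all $n$. ∎

### The good triple

By Lemmas 6 and 7, the connected bialgebras of the type defined in Theorem C are exactly the connected $\theta$-bialgebras. Loday's hypotheses [Lo, Introduction] are satisfied:

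- **(H0)** The relations (6) are distributive: their right-hand sides apply cooperations first and operations second.
- **(H1)** The free algebra $\mathrm{PreLie}(V)=P(\mathrm{Lie}(V))$ is naturally a bialgebra, by Proposition 4. Its primitive part is $\mathrm{Lie}(V)$, so the primitive operad is Lie.
- **(H2epi)** Write $\mathcal C^c(V)$ for the cofree connected coalgebra. Theorem B with the retraction (4) identifies $\mathrm{PreLie}(V)$ with $\mathcal C^c(\mathrm{Lie}(V))$. Since (4) preserves the degree in $V$, the canonical map to $\mathcal C^c(V)$ is induced by the projection $\mathrm{Lie}(V)\to V$. The inclusion of $V$ splits it naturally.

The triple is *good* if the following are equivalent for every bialgebra $H$: it is connected; it is isomorphic to $P(\operatorname{Prim}H)$; it is isomorphic to $\mathcal C^c(\operatorname{Prim}H)$ as a coalgebra. This follows directly from Theorem B.

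Finally, Theorem B gives natural isomorphisms $\mathcal C^c(V)\cong P(V)\cong Y(V)$ for abelian $V$. So $\mathcal C(n)^*\cong Y(n)$. Permutation representations are self-dual, so $\mathcal C(n)\cong Y(n)$. ∎

**Remark.** Both generators are needed in any solution of Loday's problem. A good triple $(\mathcal X,\mathrm{PreLie},\mathrm{Lie})$ satisfies $\mathrm{PreLie}\cong\mathcal X^c\circ\mathrm{Lie}$, which forces $\dim\mathcal X(2)=1$ and $\dim\mathcal X(3)=4$. A one-dimensional space of binary operations generates at most three dimensions in arity three.

## 6. Proof of Theorem A

In this section $\operatorname{char}k=0$. Tensor and symmetric powers of modules carry the diagonal action.

**Lemma 8.** *Let $L$ be any Lie algebra, and let $I$ be the augmentation ideal of $U=U(L)$, viewed as a right module. Then $S^nI$ is projective for $n\ge2$.*

*Proof.* For a right module $E$, the map $x\otimes a\mapsto xa_{(1)}\otimes a_{(2)}$ is an isomorphism from the free module on the vector space $E$ to the diagonal module $E\otimes U$. Its inverse is given by the antipode. So for $m\geq1$ the module $U^{\otimes m}$ is free, and its direct summand $S^mU$ is projective.

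Extend the augmentation $U\to k$ to a derivation $\partial$ of $S(U)$. It commutes with the action of $L$. Write $t$ for $1\in U=S^1U$. Then $S(U)=S(I)[t]$ and $\partial=d/dt$. We obtain an exact sequence of modules
$$0\to S^nI\to S^nU\xrightarrow{\ \partial\ }S^{n-1}U\to0.$$
For $n\ge2$ the last two modules are projective, and hence so is the first. ∎

The Schur functor $W$ is a quotient of PreLie. Choose, once and for all, equivariant sections $W(n)\to\mathrm{PreLie}(n)$. They give natural linear maps $W(\mathfrak g)\to\mathrm{PreLie}(\mathfrak g)\to P(\mathfrak g)$, and hence a natural Lie morphism
$$\psi_{\mathfrak g}:E(\mathfrak g):=\mathfrak g*\mathrm{Lie}(W(\mathfrak g))\longrightarrow P(\mathfrak g).$$
To prove part (1), we show that $\psi_{\mathfrak g}$ is bijective.

### Step 1: abelian Lie algebras

Let $\mathfrak g=V$ be abelian, and put $L=P(V)$ and $U=U(L)$. Everything is graded by weight, with $V$ in weight one. Identify the augmentation ideal $I$ with $(\bar SL,\star)$.

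The maps $\theta$ and $\mathrm{pr}$ make $(L,\triangleleft)$ a direct summand of the module $I$. More precisely, Proposition 4 gives
$$I=VU\oplus K,\qquad K=\ker\mathrm{pr}=S^{\ge2}L.\tag{10}$$
Consequently $(S^nL,\triangleleft)$ is a direct summand of $S^nI$. By Lemma 8, it is projective for $n\ge2$.

The spaces $S^{\ge n}L$ are $\star$-submodules, with successive quotients $(S^nL,\triangleleft)$. So $K/S^{>w}L$ is projective for every $w\geq1$. The module $S^{>w}L$ lies in weights greater than $w$, and so do its Tor groups with $k$. The long exact sequence shows that $\operatorname{Tor}_1^U(K,k)$ vanishes in weight $w$. Hence $\operatorname{Tor}_1^U(K,k)=0$.

Let $I_V$ be the augmentation ideal of $U(V)$. Since $U$ is free over $U(V)$, we have $VU\cong I_V\otimes_{U(V)}U$. By (10), the inclusion $V\subset L$ induces an isomorphism
$$H_2(V)=\operatorname{Tor}_1^{U(V)}(I_V,k)\cong\operatorname{Tor}_1^U(VU,k)\cong\operatorname{Tor}_1^U(I,k)=H_2(L).$$
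Therefore $\psi_V:E\to L$, where $E=E(V)$, is surjective on $H_2$.

By the definition of $W$, the map $\psi_V$ also induces an isomorphism from $H_1(E)=V\oplus W(V)$ to $H_1(L)$. It follows by induction on weight that $\psi_V$ is surjective. Let $\mathfrak r$ be its kernel. The five-term exact sequence
$$H_2(E)\to H_2(L)\to\mathfrak r/[\mathfrak r,E]\to H_1(E)\to H_1(L)\to0$$
gives $\mathfrak r=[\mathfrak r,E]$. All weights are positive, so $\mathfrak r=0$.

### Step 2: arbitrary Lie algebras

Let $V$ be the underlying space of $\mathfrak g$, with zero bracket. Filter $L=P(\mathfrak g)$ by the spaces $L_{\le n}$. Filter $E(\mathfrak g)$ by the spans of brackets of total weight at most $n$, where $\mathfrak g$ has weight one and the arity-$m$ part of $W(\mathfrak g)$ has weight $m$. The map $\psi_{\mathfrak g}$ preserves these filtrations.

The elements of $\mathfrak g$ commute in both associated graded algebras. So there are surjections
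$$a:E(V)\to\operatorname{gr}E(\mathfrak g),\qquad b:P(V)\to\operatorname{gr}L,$$
and they satisfy $(\operatorname{gr}\psi_{\mathfrak g})\circ a=b\circ\psi_V$.

The map $b$ is injective. This is Bolgar's theorem, and it also follows from Section 2. Indeed, by (7), $\theta$ induces a map
$$\operatorname{gr}L\to\operatorname{gr}\bar SL=\bar S(\operatorname{gr}L)$$
that satisfies (3) and is the identity on $V$. Thus $b$ commutes with $\theta$, and Lemma 1 applies.

By Step 1, $(\operatorname{gr}\psi_{\mathfrak g})\circ a$ is bijective. Since $a$ is surjective, $\operatorname{gr}\psi_{\mathfrak g}$ is bijective. The filtrations start at zero and are exhaustive, so $\psi_{\mathfrak g}$ is bijective. This proves (1).

### Step 3: the character of $W$

For abelian $V$, part (1) gives $H_1(P(V))=V\oplus W(V)$ and $H_i(P(V))=\Lambda^iV$ for $i\ge2$. The Chevalley–Eilenberg complex of $P(V)$ has terms $\Lambda^i(Y(V))$. Taking its Euler characteristic in each weight gives the first formula of (2).

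Let $w(t)$ and $y(t)$ be the exponential generating functions of $W$ and $Y$, and put $z=1-\exp(-t)$. That formula gives $w=1-\exp(-y)-z$. The grafting isomorphism $\gamma$ gives
$$y=\exp(y)-\exp(y-t)=z\exp(y).$$
By Lagrange inversion,
$$w=\sum_{j\ge2}(j-1)^{j-1}\frac{z^j}{j!}.$$
Since $z^j/j!=\sum_n(-1)^{n-j}{n\brace j}t^n/n!$, the dimension formula follows.

### Step 4: the bimodule resolution

Let $\mathcal L(\mathfrak g)=(\mathrm{Lie}(\mathrm{Lie}^{\text{¡}}(\mathfrak g)),d)$ be the cobar construction on the Chevalley–Eilenberg coalgebra of $\mathfrak g$. The natural map $\mathcal L(\mathfrak g)\to\mathfrak g$ is a quasi-isomorphism of dg Lie algebras [LV, §11.3].

For a dg Lie algebra $\mathfrak a$ and a vector space $Z$, there is a natural isomorphism of complexes
$$U(\mathfrak a*\mathrm{Lie}(Z))\cong\bigoplus_{j\ge0}U\mathfrak a\otimes(Z\otimes U\mathfrak a)^{\otimes j}.$$
By the symmetrization isomorphism $S(\mathfrak a)\cong U(\mathfrak a)$, the functor $U$ preserves and reflects quasi-isomorphisms. Hence the natural map
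$$\mathcal L(\mathfrak g)*\mathrm{Lie}(W(\mathfrak g))\longrightarrow\mathfrak g*\mathrm{Lie}(W(\mathfrak g))\cong P(\mathfrak g)$$
is a quasi-isomorphism.

Taking $\mathfrak g=\mathrm{Lie}(V)$, we obtain a quasi-isomorphism
$$\mathrm{Lie}\circ(\mathrm{Lie}^{\text{¡}}\oplus W)\circ\mathrm{Lie}\longrightarrow\mathrm{PreLie}.$$
It respects the left Lie-action because it is a Lie morphism. It respects the right action by naturality for the Lie morphism $\mathrm{Lie}(\mathrm{Lie}(V))\to\mathrm{Lie}(V)$. The differential vanishes on $W$, and each of its terms on $\mathrm{Lie}^{\text{¡}}$ contains a left or a right bracket. So the resolution is minimal. ∎

## 7. Characteristic zero is necessary

**Proposition 9.** *Let $\operatorname{char}k=p>0$.*

1. *There is no natural linear retraction $P(\mathfrak g)\to\mathfrak g$. Hence no isomorphism (1) that is the identity on $\mathfrak g$ is natural.*
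2. *If $\mathfrak g$ is one-dimensional, then $P(\mathfrak g)$ is not the free product of $\mathfrak g$ and a free Lie algebra.*

Part (1) parallels the failure of naturality for the associative PBW theorem noted in [DT].

*Proof.* (1) Let $L=P(\mathfrak g)$, and let $I_{\mathfrak g}$ be the augmentation ideal of $U(\mathfrak g)$. The composite $I_{\mathfrak g}\to\bar SL\xrightarrow{\mathrm{pr}}L$ is natural and is the identity on $\mathfrak g$. A natural retraction of $L$ would therefore give a natural retraction $I_{\mathfrak g}\to\mathfrak g$.

Take $\mathfrak g$ free on $p$ generators, then restrict and project to multilinear parts. This makes $\mathrm{Lie}(p)$ a direct summand of the regular representation of the symmetric group on $p$ letters. Such a summand has dimension divisible by $p$, whereas $\dim\mathrm{Lie}(p)=(p-1)!$.

(2) Otherwise $L=P(\mathfrak g)$ would be a free Lie algebra, and $U(L)$ a free associative algebra. For $x\in L$, every derivation of $S(L)$ kills $x^p$. So multiplication by $x^p$ commutes with the action $\star$.

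Since $\dim L\geq2$, the algebra $U(L)\cong\operatorname{End}_{U(L)}(S(L))$ therefore contains a polynomial ring in two variables. This contradicts Bergman's theorem [Be] that the centralizer of a nonscalar element of a free associative algebra is a polynomial ring in one variable. ∎
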